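\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hig}{\mathsf{H}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
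\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{ratthm}{Theorem \ref{rational}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}{\bf Variations of Mixed Hodge Structure as Fixed Points
of the $\C^*$ Action}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .8cm

\centerline{\bf Abstract}
\noindent Pearlstein showed that a variation of graded-polarized mixed Hodge
structure gives rise to a Higgs bundle fixed by Simpson's $\C^*$ action. We
prove the converse: a real local system on a compact K\"ahler manifold,
semisimple or not, underlies a graded-polarizable variation of real mixed
Hodge structure if and only if its Higgs bundle is a fixed point. We obtain a
corresponding characterization of admissible variations on smooth
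quasi-projective varieties. Over $\Q$ the converse is false as it stands, and
true once the local system $V$ is replaced by $V\oplus V$.
\vskip .8cm

\section{Introduction}

Simpson \cite{Si} attaches to every complex local system $V$ on a compact
K\"ahler manifold a Higgs bundle $\Hig(V)$, and lets $\C^*$ act on Higgs
bundles by
\begin{equation}\label{action}
   t\cdot(E,\bar\pd+\theta)=(E,\bar\pd+t\theta).
\end{equation}
He proves that a \emph{semisimple} real local system is a sum of polarizable
variations of Hodge structure exactly when its Higgs bundle is \emph{fixed},
that is, isomorphic to all of its translates under \eqref{action}.

In the mixed case, the main theorem of Pearlstein \cite[Theorem 5.1]{P1} says
that the subbundles $\U^p=\bigoplus_q\I^{p,q}$ of a variation of mixed Hodge
structure form an unpolarized complex variation of Hodge structure. They
therefore define a fixed Higgs bundle. Two questions remain. Is this the Higgs
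bundle which Simpson attaches to the monodromy? And does every fixed point come
from a variation of mixed Hodge structure?

We answer both, and we allow the base to be quasi-projective. Call a local
system \emph{of Hodge type} if its irreducible complex subquotients underlie
polarizable complex variations of Hodge structure. This is the fixed point
condition for its semisimplification \cite{Si,Mo}. We show in Theorem
\eqref{functor} that Pearlstein's construction extends uniquely to an exact
functor $\Hig$ from local systems of Hodge type with unipotent local monodromy
to logarithmic Higgs bundles. This functor is fully faithful, and it agrees
with Simpson's when the base is compact. We then prove:

\begin{mainthm} Let $X$ be compact K\"ahler or smooth quasi-projective, and let
$V$ be a real local system on $X$ with unipotent local monodromy. The following
are equivalent:
\begin{description}
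\item[(a)] $V$ underlies an admissible, graded-polarizable variation of real
mixed Hodge structure.
\item[(b)] $V$ is of Hodge type and $\Hig(V)$ is fixed.
\item[(c)] $V$ is of Hodge type and $t\cdot\Hig(V)\cong\Hig(V)$ for one
$t\in\C^*$ which is not a root of unity.
\end{description}
If $X$ is compact, the requirement that $V$ be of Hodge type can be omitted
from {\rm (b)} and {\rm (c)}.
\end{mainthm}

Pearlstein's theorem gives (a)$\Rightarrow$(b), once his Higgs bundle has been
identified with $\Hig(V)$. In the converse, the weight filtration and the
admissibility conditions are part of the conclusion. Quasi-unipotent local
monodromy is reduced to the unipotent case in Corollary \eqref{summand}.

The variations of \cite{P1} are defined and polarized over $\Q$. For these the
answer is slightly different.

\begin{ratthm} Let $X$ be smooth quasi-projective, and let $V$ be a $\Q$-local
system with unipotent local monodromy. Then $V_\R$ satisfies the conditions of
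Theorem \eqref{main} if and only if $V\oplus V$ underlies an admissible,
graded-polarizable variation of $\Q$-mixed Hodge structure. If $V_\C$ is
indecomposable, $V\oplus V$ may be replaced by $V$.
\end{ratthm}

The doubling cannot be avoided in general, by Example \eqref{exQ}. Over $\C$
the criterion is that both $\Hig(V)$ and $\Hig(\bar V)$ be fixed [Corollary
\eqref{complex}], and one of the two does not suffice [Example \eqref{exC}]. As
an application, we remove the semisimplicity hypothesis from Simpson's theorem
that rigid local systems come from Hodge theory [Corollary \eqref{rigid}].

\begin{remark} The closest earlier result that we know is \cite[\S3]{P2}. It
starts from a flat bundle already equipped with a weight filtration and a
filtered harmonic metric, and decides when these come from a ``complex
variation of mixed Hodge structure''. As noted there, that notion retains $\F$
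and $\W$ but not $\bar\F$, and Example \eqref{exC} shows that it is strictly
weaker than the usual one. Hain and Zucker \cite{HZ} and Hain \cite{H1,H2}
describe variations by representations which already carry a mixed Hodge
structure. D'Addezio and Esnault \cite{DE} characterize the
\emph{subquotients} of variations, by a condition on the semisimplification
alone; see also \cite{Ja}. For quasi-projective curves, Tran \cite{Tr}
constructs a non-semisimple Simpson correspondence by other means. We do not
use it or compare it with $\Hig$.
\end{remark}

The proof rests on two ingredients. The first is a universal variation, whose
fiber $A$ is a finite dimensional quotient of the group algebra of $\pi_1(X)$.
The action \eqref{action} turns out to twist $A$-modules by the automorphism
which is $t^p$ on $I^{p,q}(A)$. The second is that a \emph{real} algebraic group
containing this one cocharacter already contains the data of the whole mixed
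Hodge structure of $A$.

We collect the results that we quote in \S2 and construct the universal
variation in \S3. The functor $\Hig$ is built in \S4. Theorem \eqref{main} is
proved in \S5 and Theorem \eqref{rational} in \S6, and the two counterexamples
are in \S7. We end the present section with conventions.

\begin{definition} Throughout, $X$ is connected, $x\in X$ is a base point and
$\pi=\pi_1(X,x)$. Either $X=\bar X$ is compact K\"ahler, or
$X=\bar X\setminus X_\infty$ with $\bar X$ smooth projective and $X_\infty$ a
simple normal crossing divisor. The field $k$ is $\R$ in the first case, and
$\R$ or $\Q$ in the second. A \emph{$k$-variation} is an admissible,
graded-polarizable variation of $k$-mixed Hodge structure on $X$ \cite{SZ,Ka}.
Its local monodromy along $X_\infty$ is quasi-unipotent by definition. A
\emph{$\C$-variation} is a real variation with an endomorphism $i$ of square
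$-1$. This amounts to the usual triple $(\W,\F,\bar\F)$ on a complex local
system.
\end{definition}

We identify a local system $V$ with its fiber at $x$, a finite dimensional
$\pi$-module. Variations are denoted by script letters. The corresponding roman
letter denotes the fiber at $x$, and in expressions such as $\A\otimes V$ it
stands for a constant variation.

Let $E$ be the complex $C^\infty$ bundle of a variation $\V$. By
\cite[Theorem 5.1]{P1},
\begin{equation}\label{decomp}
   \nabla=\tau+\bar\pd+\pd+\theta ,
\end{equation}
where $\pd$ and $\bar\pd$ have types $(1,0)$ and $(0,1)$ and preserve $\U^p$,
while $\theta:\U^p\to\E^{1,0}(\U^{p-1})$ and $\tau:\U^p\to\E^{0,1}(\U^{p+1})$.
The isomorphisms $\U^p\cong\Gr^p_\F$ identify Pearlstein's Higgs bundle
$(E,\bar\pd+\theta)$ with $(\Gr_\F\V,\Gr\nabla)$. We always make this
identification.

\begin{definition} If $\V$ has unipotent local monodromy and $\V^c$ is its
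canonical extension to $\bar X$, we set $\Hig(\V)=(\Gr_\F\V^c,\Gr\nabla)$. It
is a logarithmic Higgs bundle on $\bar X$ which extends $(E,\bar\pd+\theta)$.
\end{definition}

\section{Preliminary Remarks}

A mixed Hodge structure $(F,W)$ on $V$ has a unique bigrading
$V_\C=\bigoplus I^{p,q}$ with $F^p=\bigoplus_{r\ge p}I^{r,s}$,
$W_m=\bigoplus_{r+s\le m}I^{r,s}$ and
\begin{equation}\label{conj}
 \overline{I^{q,p}}\equiv I^{p,q} \bmod \Lambda^{p-1,q-1},\qquad
 \Lambda^{a,b}=\bigoplus_{r\le a,\ s\le b}I^{r,s}
\end{equation}
\cite[\S2]{CKS}. It is compatible with morphisms, tensor products and duals,
and $\overline{\Lambda^{a,b}}=\Lambda^{b,a}$. We write $\mu(t)$ for the
operator which is $t^p$ on $I^{p,q}$. A \emph{Hodge class} is the image of $1$
under a morphism $k(0)\to V$.

By a \emph{Hodge structure} we mean a direct sum of pure ones. It is given by a
representation $h$ of $\bS=\mathrm{Res}_{\C/\R}\Gm$, with $h(z)=z^p\bar z^q$ in
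type $(p,q)$, whose \emph{weight} $h|_{\Gm}$ is defined over $k$. Its Hodge
filtration and its cocharacter $\mu$ are written $F_h$ and $\mu_h$.

A \emph{mixed Hodge algebra} is a finite dimensional associative $k$-algebra
$A$ with a graded-polarizable mixed Hodge structure for which the unit and the
product are morphisms. Then $\mu(t)$ is an automorphism of $A_\C$. A mixed
Hodge structure on an $A$-module $V$ is \emph{compatible} if $A\otimes V\to V$
is a morphism. For an automorphism $\alpha$ of the algebra, ${}^\alpha V$
denotes $V$ with $a$ acting as $\alpha^{-1}(a)$.

We use the following known facts about variations.

\begin{theorem}\label{facts}\mbox{}
\begin{description}
\item[(1)] The $k$-variations form an abelian category with tensor products and
duals, and the underlying local system is an exact functor. Pure variations
have semisimple monodromy. Every variation is of Hodge type.
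\item[(2)] The groups $H^j(X,\V)$ carry functorial graded-polarizable mixed
Hodge structures, compatible with long exact sequences and with tensoring by
constant variations. The space $H^0(X,\V)$ is a constant subvariation of $\V$.
\item[(3)] Every Hodge class in $H^1(X,\V)$ is the class of an extension of
$k(0)$ by $\V$ in the category of $k$-variations.
\item[(4)] For unipotent local monodromy, $\V\mapsto\Hig(\V)$ is exact and
commutes with tensor products and duals. The spectral sequence of the Hodge
filtration on $\Omega^\bullet_{\bar X}(\log X_\infty)\otimes\V^c$, which abuts
to $H^*(X,V_\C)$, degenerates at $E_1$.
\end{description}
\end{theorem}

For (1) and the first sentence of (4) see \cite{SZ,Ka} and
\cite[1.12, 1.13]{D3}. In the quasi-projective case, see \cite{Sa} and
\cite[Theorem 4.1]{ELY} for (2) and the degeneration, and \cite{Sa} and
\cite[Theorem 1]{H2} for (3). The compact K\"ahler case is discussed in the
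appendix.

We also need the explicit form of Simpson's correspondence. On a harmonic
bundle $U$ write the flat connection as $D'+D''$, where $D''=\bar\pd+\theta$ is
the Higgs operator and $D'=\pd+\theta^*$.

\begin{theorem}[{\cite[\S3]{Si}}]\label{simpson} Let $X$ be compact K\"ahler.
There is an equivalence $\Hig$ from flat bundles to iterated extensions of
stable Higgs bundles with vanishing Chern classes, described as follows. Let
$U=\bigoplus U_m$ be a sum of harmonic bundles, and let $\eta$ be a $1$-form
with values in $\bigoplus_{l<m}\Hom(U_m,U_l)$ such that
\begin{equation}\label{MC}
   D'\eta=0,\qquad D''\eta+\eta\wedge\eta=0 .
\end{equation}
Then $\Hig(U,D'+D''+\eta)=(U,D''+\eta)$. Every flat bundle is of this form, and
$\Hig$ sends a flat map between two such bundles to the same $C^\infty$ map.
\end{theorem}

\section{Universal Variations}

In this section the local monodromy need only be quasi-unipotent. The results
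are in substance those of \cite{HZ,H1,H2}, and the method of universal
extensions is that of \cite{DE}; compare also \cite{ES,BBT}. We give proofs in
order to have the precise form needed below.

Let $\cS$ be a pure $k$-variation. Put $R=k[\pi]$, let $J\subset R$ be the
annihilator of $S$, and set $A_n=R/J^n$. Left multiplication makes $A_n$ a
local system, once it is known to be finite dimensional. Its irreducible
subquotients occur in $S$.

\begin{lemma}\label{choose} If $V$ is a $k$-local system of Hodge type, then
$V^{ss}\oplus V^{ss}$ underlies a pure $k$-variation $\cS$. In particular
$J^nV=0$ for large $n$.
\end{lemma}
\begin{proof} Choose a complex variation of Hodge structure $\bigoplus\U^p$ on
$V^{ss}_\C$, polarized by a flat hermitian form $\psi$. Every flat hermitian
form equals $\psi(a\,\cdot,\cdot)+\psi(\cdot,a\,\cdot)$ for a flat endomorphism
$a$. So the orbit of $\psi$ under $\Aut(V^{ss}_\C)$ is open among such forms,
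and contains one defined over $k(i)$. After transport of structure we may
assume that $\psi$ is defined over $k(i)$. Regard $V^{ss}\otimes_kk(i)$ as a
$k$-local system, and give $\U^p$ type $(p,-p)$ and its conjugate type
$(-p,p)$. This is a variation of weight $0$ polarized by $\mathrm{Re}\,\psi$.
\end{proof}

\begin{theorem}\label{universal} For each $n\ge1$, $A_n$ is finite dimensional
and underlies a $k$-variation $\A_n$ for which $1\in A_n$ is a Hodge class.
\end{theorem}
\begin{proof} The algebra $C=\End_R(S)=H^0(X,\End\cS)$ is a mixed Hodge algebra,
and $C\otimes\cS\to\cS$ is a morphism. Let $M$ be a $C$-module with a
compatible graded-polarizable mixed Hodge structure. Then $\Hom_C(M,\cS)$ is a
variation, being the kernel of a morphism
$\Hom(M,\cS)\to\Hom(C\otimes M,\cS)$.

The algebra $A_1$ is semisimple and acts faithfully on $S$, so every finite
dimensional $A_1$-module $N$ is a summand of a power of $S$. Hence
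\begin{equation}\label{bidual}
    N=\Hom_C(\Hom_R(N,S),S),
\end{equation}
since this holds for $N=S$. Taking $N=A_1$ gives $\A_1=\Hom_C(S,\cS)$. Here $1$
corresponds to the Hodge class $\mathrm{id}_S$.

Suppose that $\A_n$ is given, and put $K=J^n/J^{n+1}$. For every $A_1$-module
$N$, the sequence $0\to J^n\to R\to A_n\to0$ gives
$\Ext^1_R(A_n,N)=\Hom_R(K,N)$. In particular
$$
   M:=H^1(X,\Hom(\A_n,\cS))=\Hom_R(K,S).
$$
So $K$ is finite dimensional, and by \eqref{bidual} it underlies the variation
$\K=\Hom_C(M,\cS)$. The inclusion $\K\subset\Hom(M,\cS)$ splits as a map of
local systems. It therefore induces an injective morphism
$$
   H^1(X,\Hom(\A_n,\K))\longrightarrow\Hom(M,M).
$$
The class of $0\to K\to A_{n+1}\to A_n\to0$ corresponds to $\mathrm{id}_K$, and
its image is $\mathrm{id}_M$. Thus it is a Hodge class. By Theorem
\eqref{facts}(3), $A_{n+1}$ underlies an extension of $\A_n$ by $\K$.

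Restrict this extension to $x$ and pull it back along $1:k(0)\to A_n$. We get
an extension $\epsilon$ of $k(0)$ by the mixed Hodge structure $K$. Evaluation
at $1$ is a bijective morphism $H^0(X,\Hom(\A_n,\K))\to K$, so $K$ is a
constant subvariation of $\Hom(\A_n,\K)$. Pushing $\epsilon$ forward gives a
second extension of $\A_n$ by $\K$. It is split as an extension of local
systems, and it has the same invariant $\epsilon$. The Baer difference of the
two extensions is a variation on $A_{n+1}$ in which some $u\in1+K$ is a Hodge
class. Since $u$ is a unit, we may transport this variation by right
multiplication by $u^{-1}$.
\end{proof}

We now fix $n$ and write $\A=\A_n$, $A=A_n$.

\begin{corollary}\label{modules}\mbox{}
\begin{description}
\item[(a)] If $\V$ is a variation with $J^nV=0$, the flat map
$\A\otimes V\to\V$ given at $x$ by $a\otimes v\mapsto av$ is a morphism.
\item[(b)] $A$ is a mixed Hodge algebra, and right multiplication
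$\A\otimes A\to\A$ is a morphism.
\item[(c)] An $A$-module $V$ underlies a $k$-variation if and only if it has a
compatible graded-polarizable mixed Hodge structure.
\end{description}
\end{corollary}
\begin{proof} Evaluation at $1$ is a bijective morphism
$H^0(X,\Hom(\A,\V))\to V$, hence an isomorphism. This proves (a). Part (b) is
the case $\V=\A$, and necessity in (c) is the fiber of (a) at $x$. For
sufficiency take $\A\otimes_AV$, which is the cokernel of a morphism
$\A\otimes A\otimes V\to\A\otimes V$.
\end{proof}

\section{Higgs Fields}

In this section $k=\R$ and all local monodromies are unipotent. We first show
that Pearlstein's construction is functorial for all flat maps, whether or not
they respect the filtrations.

\begin{lemma}\label{flatmaps} Let $\V,\V'$ be real variations. A $C^\infty$ map
$E\to E'$ of complex bundles is flat if and only if it is the restriction of a
morphism of logarithmic Higgs bundles $\Hig(\V)\to\Hig(\V')$.
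\end{lemma}
\begin{proof} Passing to $\Hom(\V,\V')$, we must compare the flat sections of a
variation $\V$ with the space $\Gamma$ of holomorphic sections of $\Hig(\V)$
killed by $\theta$. The inclusion of the constant variation $H^0(X,\V)$
respects the bigradings, and the Higgs bundle of a constant variation is
trivial with zero Higgs field. Hence $H^0(X,V_\C)\subseteq\Gamma$. But $\Gamma$
is the part of total degree $0$ of the $E_1$ term in Theorem \eqref{facts}(4).
So the two spaces have the same dimension.
\end{proof}

\begin{theorem}\label{functor} There is an exact $\C$-linear functor $\Hig$,
unique up to isomorphism, from complex local systems of Hodge type to
logarithmic Higgs bundles on $\bar X$, which is given by Lemma \eqref{flatmaps}
on real variations and flat maps between them. It is fully faithful. If $X$ is
compact, it is the restriction of Simpson's functor.
\end{theorem}

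For real $V$ we write $\Hig(V)=\Hig(V_\C)$. The comparison with Simpson's
functor uses the next lemma, whose first assertion is
\cite[Theorem 3.20]{P2}.

\begin{lemma}\label{compare} In \eqref{decomp}, $\pd$ preserves $\I^{p,q}$ and
$\tau$ maps $\I^{p,q}$ to $\E^{0,1}(\I^{p+1,q-1})$. If $X$ is compact, then
$(E,\nabla)$ has the form described in Theorem \eqref{simpson}, with
$D''+\eta=\bar\pd+\theta$.
\end{lemma}
\begin{proof} Let $G^{p,q}=\W_{p+q}\cap\bar\F^q$. It is the sum of the
$\overline{\I^{a,b}}$ with $a\ge q$ and $a+b\le p+q$. In this range $b\le p$,
with equality only for $a=q$. By \eqref{conj}, $G^{p,q}$ lies in
$\bigoplus_{r\le p}\U^r$, and its projection to $\U^p$ is $\I^{p,q}$. Since
$\W$ is flat and $\F$ is holomorphic and horizontal,
$$
 \nabla^{1,0}G^{p,q}\subseteq\E^{1,0}(G^{p,q}),\qquad
 \nabla^{0,1}G^{p,q}\subseteq\E^{0,1}(G^{p+1,q-1}).
$$
Lift a section $s$ of $\I^{p,q}$ to a section $\tilde s$ of $G^{p,q}$. The
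$\U^p$ component of $\nabla^{1,0}\tilde s$ is $\pd s$, and the $\U^{p+1}$
component of $\nabla^{0,1}\tilde s$ is $\tau s$. This proves the first
assertion.

Use the bigrading to identify $E$ with the harmonic bundle
$U=\bigoplus\Gr^\W_m$, whose flat connection is $D'+D''$. Then
$\eta=\nabla-D'-D''$ strictly lowers the weight. The operator $\pd+\tau$
preserves the weight grading and induces $D'$ on $\Gr^\W$, so it equals $D'$.
Hence $\bar\pd+\theta=D''+\eta$. The identities $(\bar\pd+\theta)^2=0$ and
$\nabla^2=0$ now give \eqref{MC}.
\end{proof}

\begin{proof}[Proof of Theorem \eqref{functor}] Fix $\cS$ and $n$ as in \S3. By
Lemma \eqref{flatmaps}, $A_\C$ acts on the right on $\Hig(\A)$. We claim that
$\Hig(\A)$ is locally free of rank one over $\mathcal O_{\bar X}\otimes A_\C$.

The radical $\mathfrak r=J/J^n$ is the kernel of the morphism $A\to\End(S)$, so
it is a mixed Hodge substructure. Applying $\Hig$ to the cokernel of
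$\A\otimes\mathfrak r\to\A$ shows that $\Hig(\A)/\Hig(\A)\mathfrak r$ is a
vector bundle. Its fibers are modules over the semisimple algebra
$(A/\mathfrak r)_\C$. They are all isomorphic, because idempotents have
constant rank, and the fiber at $x$ is free of rank one. By Nakayama's lemma
every fiber of $\Hig(\A)$ is a cyclic $A_\C$-module. It has dimension $\dim A$,
so it is free. A local section through a generator proves the claim.

For an $A_\C$-module $V$ put
\begin{equation}\label{defH}
    \Hig_A(V)=\Hig(\A)\otimes_{A_\C}V .
\end{equation}
By the claim this is a logarithmic Higgs bundle of rank $\dim V$, and $\Hig_A$
is exact and faithful. Over $X$, its $C^\infty$ bundle is that of the local
system $V$.

If $\V$ is a real variation with $J^nV=0$, Corollary \eqref{modules}(a) gives a
surjection $\Hig_A(V_\C)\to\Hig(\V)$. It is an isomorphism because the ranks
agree, and it is the identity on $C^\infty$ bundles over $X$. Now let $A'$ be a
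second algebra of the kind considered in \S3, of which $A$ is a quotient.
Applying what we have just shown to $A'$ and $\V=\A$, we get
$\Hig_{A'}(V)=\Hig_{A'}(A_\C)\otimes_{A_\C}V=\Hig_A(V)$. Any two choices of $A$
are quotients of a third. By Lemma \eqref{choose}, applied to the underlying
real local system, every complex local system of Hodge type is a module over
some $A_\C$. So the functors $\Hig_A$ define the required $\Hig$. An exact
linear functor on finite dimensional $A_\C$-modules is the tensor product with
its value on $A_\C$, which gives uniqueness.

To prove fullness, consider the natural injection
$$
   V=\Hom_{A_\C}(A_\C,V)\longrightarrow T(V):=\Hom(\Hig(\A),\Hig(V)).
$$
It is bijective for $V=S_\C$ by Lemma \eqref{flatmaps}. It is therefore
bijective for all simple $A_\C$-modules, which are summands of $S_\C$. As $T$
is left exact, induction on the length gives $\dim T(V)\le\dim V$. So the map
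is always bijective. A presentation of $V'$ by free modules now shows that
$\Hom(V',V)=\Hom(\Hig(V'),\Hig(V))$.

Finally let $X$ be compact, and choose a flat surjection $A_\C^m\to V$. It
carries the Higgs operator of $\A^m$ to that of \eqref{defH}. By Lemma
\eqref{compare} and Theorem \eqref{simpson}, it also carries it to Simpson's
operator for $V$. Hence these two operators coincide.
\end{proof}

\begin{corollary} Two real variations have isomorphic logarithmic Higgs bundles
if and only if their monodromy representations are isomorphic. \qed
\end{corollary}

We can now express \eqref{action} in terms of the monodromy.

\begin{lemma}\label{twist} For every $A_\C$-module $V$ and $t\in\C^*$, one has
$t\cdot\Hig(V)\cong\Hig({}^{\mu(t)}V)$.
\end{lemma}
\begin{proof} Let $m$ act as $t^p$ on $\Gr^p_\F\A^c$. Since $\theta$ has degree
$-1$, $m$ is an isomorphism $t\cdot\Hig(\A)\to\Hig(\A)$. By Corollary
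\eqref{modules}(b), right multiplication by $I^{p,q}(A)$ has degree $p$. Thus
$m(sa)=m(s)\,\mu(t)(a)$. It follows that $s\otimes v\mapsto m(s)\otimes v$ is a
well defined isomorphism from $t\cdot\Hig(\A)\otimes_{A_\C}V$ to
$\Hig(\A)\otimes_{A_\C}{}^{\mu(t)}V$.
\end{proof}

\section{Fixed Points}

\begin{theorem}\label{main} Let $V$ be a real local system on $X$ with
unipotent local monodromy. The following are equivalent:
\begin{description}
\item[(a)] $V$ underlies a real variation.
\item[(b)] $V$ is of Hodge type and $\Hig(V)$ is fixed.
\item[(c)] $V$ is of Hodge type and $t\cdot\Hig(V)\cong\Hig(V)$ for one
$t\in\C^*$ which is not a root of unity.
\end{description}
If $X$ is compact, the requirement that $V$ be of Hodge type can be omitted
from {\rm (b)} and {\rm (c)}.
\end{theorem}

The results of \S3 and \S4 reduce this to a statement about modules.

\begin{theorem}\label{algebra} Let $A$ be a real mixed Hodge algebra and $V$ a
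finite dimensional $A$-module. If $V$ has a compatible mixed Hodge structure,
then ${}^{\mu(t)}V_\C\cong V_\C$ for all $t$. Conversely, if this holds for one
$t$ which is not a root of unity, then $V$ has a compatible mixed Hodge
structure.
\end{theorem}

The plan is to show that the mixed Hodge structure of $A$ is defined inside the
stabilizer of the isomorphism class of $V$, and then to lift it to $V$. With
\S6 in mind, we begin over $k=\R$ or $\Q$. Consider the linear algebraic
$k$-group
$$
 G=\{(\alpha,g)\in\Aut(A)\times GL(V)\mid
     \alpha W=W,\ \ g(av)=\alpha(a)g(v)\},
$$
and let $\Sigma$ be its image in $\Aut(A)$. The kernel of $G\to\Sigma$ is the
group of units of $B=\End_A(V)$, and
$$
 \Sigma(\C)=\{\alpha\in\Aut(A_\C)\mid\alpha W=W,\ \ {}^\alpha V_\C\cong V_\C\}.
$$
Let $\Sigma_{-1}$ be the unipotent subgroup of $\Sigma$ acting trivially on
$\Gr^WA$. The next lemma is a variant of the standard description of mixed
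Mumford--Tate groups \cite{An}.

\begin{lemma}\label{key} Suppose that $\mu(\C^*)\subseteq\Sigma(\C)$. Then
there are a homomorphism $h:\bS\to\Sigma_\R$, whose weight is defined over $k$
and splits $W$, and an element $u\in\Sigma_{-1}(\C)$, such that $F=u\cdot F_h$.
In particular $(A,h)\cong\Gr^WA$.
\end{lemma}
\begin{proof} Let $\mathfrak s$ and $\mathfrak s_{-1}$ be the Lie algebras of
$\Sigma(\C)$ and $\Sigma_{-1}(\C)$. Let $P$ and $Q$ act on $I^{p,q}$ as $p$ and
$q$. By hypothesis $P\in\mathfrak s$. Since $\Sigma$ is defined over
$k\subseteq\R$, also $\bar P\in\mathfrak s$.

Let $a\in I^{p,q}$. By \eqref{conj} we can write $a=a'+a''$ with
$a'\in\overline{I^{q,p}}$ and $a''\in\Lambda^{p-1,q-1}$. The latter space equals
$\overline{\Lambda^{q-1,p-1}}$, so it is stable under $\bar P$. Since
$\bar Pa'=qa'$,
$$
    (\bar P-Q)a=(\bar P-q)a''\in\Lambda^{p-1,q-1}.
$$
Thus $\bar P-Q$ is a sum of eigenvectors of $\ad P$ with negative eigenvalues,
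and $Q$ is the component of $\bar P$ of eigenvalue $0$. As $\mathfrak s$ is
stable under $\ad P$, we conclude that $Q\in\mathfrak s$.

The elements of $\mathfrak s$ which act as $m$ on each $\Gr^W_m$ are gradings
of $W$. They form an affine space under $\mathfrak s_{-1}$, which is defined
over $k$ and contains $Y=P+Q$. Choose a $k$-point $Y_0$ of it. The
$\Sigma_{-1}(\C)$-orbit of $Y_0$ is open in this affine space, because
$\ad Y_0$ is invertible on $\mathfrak s_{-1}$. It is closed, because
$\Sigma_{-1}$ is unipotent. Hence $Y=uY_0u^{-1}$ for some
$u\in\Sigma_{-1}(\C)$.

The isomorphism $A\cong\Gr^WA$ given by $Y_0$ is defined over $k$, and it
carries the bigrading $u^{-1}I^{p,q}$ to the Hodge decomposition. So this
bigrading is a Hodge structure $h$, and $F=u\cdot F_h$. The Lie algebra of the
image of $h_\C$ is spanned by $u^{-1}Pu$ and $u^{-1}Qu$. Hence $h$ factors
through $\Sigma_\R$.
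\end{proof}

\begin{lemma}\label{lift} Let $h,u$ be as in Lemma \eqref{key}. Suppose that
$h$ lifts to a homomorphism $(h,h_V):\bS\to G_\R$ whose weight is defined over
$k$. Then $V$ has a compatible $k$-mixed Hodge structure with
$\Gr^WV\cong(V,h_V)$.
\end{lemma}
\begin{proof} The surjection $\mathrm{Lie}\,G(\C)\to\mathfrak s$ respects the
weight gradings. All components of $\log u$ have negative weight, so it has a
lift $\xi$ with the same property. Write $e^\xi=(u,u_V)\in G(\C)$. Give $V$ the
weight filtration of $h_V$ and the Hodge filtration $u_V\cdot F_{h_V}$. As
$u_V$ acts trivially on $\Gr^WV$, this is a mixed Hodge structure with the
stated associated graded. The action $A\otimes V\to V$ is a morphism for
$(h,h_V)$ and is equivariant for $(u,u_V)$. It therefore respects $W$ and $F$.
\end{proof}

\begin{proof}[Proof of Theorem \eqref{algebra}] If $V$ has a compatible mixed
Hodge structure, its own operator $\mu(t)$ is an isomorphism
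${}^{\mu(t)}V_\C\to V_\C$.

Conversely, the set of $t$ with $\mu(t)\in\Sigma(\C)$ is a Zariski closed
subgroup of $\C^*$. It is infinite by hypothesis, so Lemma \eqref{key} applies.
We lift $h$ by the maximal torus argument familiar from the theory of gradable
modules. Let $T_0\subseteq\Sigma_\R$ be the image of $h$, and let $T$ be a
maximal torus, defined over $\R$, of the preimage of $T_0$ in $G_\R$. Then
$T\to T_0$ is surjective.

The complex points of its kernel span a commutative semisimple subalgebra
$B_0\subseteq B_\C$ which commutes with $T$. The torus $B_0^\times$ centralizes
$T$, so it lies in $T$ by maximality. The kernel is therefore $B_0^\times$,
which is connected. It follows that every cocharacter of $T_{0,\C}$ lifts to
$T_\C$. Let $\tilde\mu$ lift $\mu_h$. Since $h(z)=\mu_h(z)\overline{\mu_h(z)}$,
the homomorphism $z\mapsto\tilde\mu(z)\overline{\tilde\mu(z)}$ from $\bS$ to
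$T$ lifts $h$. Now apply Lemma \eqref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem \eqref{main}] If $V$ underlies $\V$, then $V$ is
of Hodge type and $\Hig(V)=\Hig(\V)$. This bundle is graded with $\theta$ of
degree $-1$, so it is fixed. Thus (a) implies (b), which implies (c).

Assume (c). By Lemma \eqref{choose}, $V$ is a module over one of the algebras
$A$ of \S3. Lemma \eqref{twist} and the full faithfulness of $\Hig$ give
${}^{\mu(t)}V_\C\cong V_\C$. By Theorem \eqref{algebra}, $V$ has a compatible
real mixed Hodge structure. Real Hodge structures are polarizable, so (a)
follows from Corollary \eqref{modules}(c).

Finally let $X$ be compact, and suppose only that Simpson's Higgs bundle
satisfies $t\cdot\Hig(V)\cong\Hig(V)$. Then $t$ permutes the isomorphism classes
of its stable Jordan--H\"older factors, so a power of $t$ fixes each of them.
By \cite[Lemma 4.1, Corollary 4.2]{Si}, $V$ is of Hodge type.
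\end{proof}

We shall use the following observation several times. By the Krull--Schmidt
theorem, a module has only finitely many direct summands up to isomorphism. A
connected complex linear algebraic group has no proper subgroup of finite
index. Hence, \emph{if such a group of automorphisms of $A_\C$ fixes the class
of a module, it fixes the class of each summand}.

\begin{corollary}\label{summand} Allow quasi-unipotent local monodromy. If a
real local system underlies a real variation, so does each of its direct
summands. If $f:X'\to X$ is a finite \'etale cover, then $V$ underlies a real
variation if and only if $f^*V$ does.
\end{corollary}
\begin{proof} The first assertion follows from Corollary \eqref{modules}(c),
Theorem \eqref{algebra} and the observation. For the second, $f^*$ and $f_*$
preserve variations, and $V$ is a summand of $f_*f^*V$.
\end{proof}

A finitely generated linear group has a neat subgroup of finite index. So $f$
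can be chosen to make the local monodromy unipotent, and Theorem \eqref{main}
on $X'$ then settles the quasi-unipotent case.

\begin{corollary}\label{complex} Let $V$ be a complex local system of Hodge
type with unipotent local monodromy. It underlies a $\C$-variation if and only
if both $\Hig(V)$ and $\Hig(\bar V)$ are fixed.
\end{corollary}
\begin{proof} Regard $V$ as a real local system, and choose $A$ acting on it.
Then $V$ is a module over the real mixed Hodge algebra $A'=A\otimes_\R\C$, where
the factor $\C$ has type $(0,0)$. By Corollary \eqref{modules} and its proof,
$V$ underlies a $\C$-variation if and only if it has a mixed Hodge structure
compatible with $A'$. Now $A'_\C=A_\C\times A_\C$ acts factorwise on
$V\otimes_\R\C=V\oplus\bar V$. Apply Theorem \eqref{algebra}, Lemma
\eqref{twist} and the full faithfulness of $\Hig$.
\end{proof}

\section{Rational Structures}

\begin{theorem}\label{rational} Let $X$ be smooth quasi-projective, and let $V$
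be a $\Q$-local system with unipotent local monodromy. Then $V_\R$ satisfies
the conditions of Theorem \eqref{main} if and only if $V\oplus V$ underlies a
$\Q$-variation. If $V_\C$ is indecomposable, $V\oplus V$ may be replaced by $V$.
\end{theorem}

The lift constructed in \S5 need not have rational weight, and need not be
polarizable over $\Q$. We shall normalize it so that its determinant is of CM
type. Lifting Hodge structures through central extensions in this way is in the
spirit of the Kuga--Satake construction and of \cite{Pa}.

We need three standard facts about $\Q$-Hodge structures $(N,h)$; see
\cite[\S2]{D2} and \cite[Chapters V, VI]{GGK}. Let $\Hg(N)$ be the smallest
$\Q$-subgroup of $GL(N)$ containing $h(S^1)$, and let $\Q^{cm}\subset\C$ be the
compositum of all CM fields.
\begin{description}
\item[(P1)] $N$ is polarizable if and only if conjugation by $h(i)$ is a Cartan
involution of $\Hg(N)_\R$. This condition is invariant under isogeny. Hence $N$
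is polarizable if $\Hg(N)$ acts with finite kernel on a polarizable Hodge
structure in the tensor category generated by $N$.
\item[(P2)] If $N$ is polarizable, its Mumford--Tate group $M$ is connected and
reductive, and the $M(\C)$-conjugacy class of $\mu_h$ is fixed by
$\Aut(\C/\Q^{cm})$. Indeed, some $M(\R)$-conjugate of $h$ is of CM type, and the
Mumford--Tate torus of that conjugate splits over a CM field.
\item[(P3)] If $N$ is pure, and one dimensional over a CM field of Hodge
endomorphisms, then it is polarizable. A polarization is
$\mathrm{tr}(a\,y\bar z)$, where $\bar a=\pm a$ has suitable signs at the
infinite places.
\end{description}

\begin{proof}[Proof of Theorem \eqref{rational}] If $V\oplus V$ underlies a
$\Q$-variation, then $V_\R$ underlies a real variation by Corollary
\eqref{summand}.

Conversely, suppose that $V_\R$ underlies a real variation. Apply \S3 with
$k=\Q$, so that $V$ is a module over a $\Q$-mixed Hodge algebra $A$. Corollary
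\eqref{modules} for $\A_\R$ and Theorem \eqref{algebra} show that
$\mu(\C^*)\subseteq\Sigma(\C)$. Take $h$ and $u$ from Lemma \eqref{key}. The
Hodge structure $(A,h)\cong\Gr^WA$ is polarizable. Let $M\subseteq\Sigma$ be its
Mumford--Tate group and $w:\Gm\to M$ its weight, which is central. By Lemma
\eqref{lift} and Corollary \eqref{modules}(c), it suffices to find a
polarizable $\Q$-Hodge structure on $V\otimes\Q(i)\cong V\oplus V$ compatible
with $(A,h)$.

\smallskip\noindent\emph{A central extension.}
Choose a maximal commutative semisimple subalgebra of $\End_A(V\otimes\Q(i))$
containing $\Q(i)$. It is a product of number fields, and the module decomposes
accordingly. Consider one summand $N$, with field $L\supseteq\Q(i)$, and put
$d=\dim_LN$. By maximality and Wedderburn's principal theorem,
$\End_{A\otimes L}(N)$ is the sum of $L$ and a nilpotent ideal.

For each embedding $\sigma:L\to\C$, the module $N_\sigma=N\otimes_{L,\sigma}\C$
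is a summand of $V_\C\oplus V_\C$. Its class is therefore fixed by $M(\C)$. So
the $L$-group
$$
   \{(\alpha,g)\in M_L\times GL_L(N)\mid g(av)=\alpha(a)g(v)\}
$$
maps onto $M_L$. The kernel is the product of the scalars and a unipotent
group. A Levi subgroup defined over $L$ is thus a central extension
$$
    1\to\Gm\to Z\to M_L\to1 ,
$$
in which $\Gm$ acts on $N$ by scalars. An extension of $\Gm$ by $\Gm$ is a split
torus. Hence every cocharacter of $M$, over any field containing $L$, lifts to
$Z$. Two lifts differ by a scalar cocharacter $t^j$, so their determinants on
$N$ differ by $t^{jd}$. In particular a lift is determined by its determinant.

\smallskip\noindent\emph{The Hodge structure.}
Lift $w$ to $\tilde w$ over $L$. Its conjugates under $Z$ are lifts of $w$ with
the same determinant, so $\tilde w$ is central. Let $\Phi$ be the set of
$\sigma$ with $\sigma(i)=i$, so that $N_\R=\bigoplus_{\sigma\in\Phi}N_\sigma$.
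For $\sigma\in\Phi$ let $\mu_\sigma$ be the unique lift of $\mu_h$ to
$Z_\sigma$ such that
\begin{equation}\label{normalize}
   \det\bigl(\mu_\sigma(t)|N_\sigma\bigr)=t^{n_\sigma},\qquad 0\le n_\sigma<d .
\end{equation}
Let $h_N(z)$ act on $N_\sigma$ as $\mu_\sigma(z/\bar z)\,\tilde w(\bar z)$. Its
weight is $\tilde w$, which is a grading of $N$ by $L$-subspaces. So $h_N$ is a
$\Q$-Hodge structure on which $L$ acts by endomorphisms. It is compatible with
$(A,h)$ because $h(z)=\mu_h(z/\bar z)\,w(\bar z)$.

\smallskip\noindent\emph{Polarizability.}
Let $\gamma\in\Aut(\C/\Q^{cm})$ and $\sigma\in\Phi$. Then $\gamma\mu_\sigma$ is a
cocharacter of $Z_{\gamma\sigma}$ which lifts $\gamma\mu_h$ and has determinant
$t^{n_\sigma}$. By (P2), one of its conjugates lifts $\mu_h$. The normalization
\eqref{normalize} now gives $n_{\gamma\sigma}=n_\sigma$.

Let $L_0\subseteq L$ be the subfield which the embeddings of $L$ map into
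$\Q^{cm}$. It contains $i$, so it is a CM field. Since $\Q^{cm}$ is Galois over
$\Q$, two embeddings of $L$ which agree on $L_0$ differ by some $\gamma$ as
above. Thus $n_\sigma$ depends only on $\sigma|_{L_0}$.

The Hodge structure $\bigwedge_L^dN$ is pure, say of weight $m$, and has type
$(n_\sigma,m-n_\sigma)$ at $\sigma\in\Phi$. It is therefore of the form
$N_0\otimes_{L_0}L$, with $N_0$ a Hodge structure of dimension one over $L_0$.
By (P3) it is polarizable. The group $\Hg(A\oplus N)$ embeds in
$\mathrm{Res}_{L/\Q}Z$. An element acting trivially on $A\oplus\bigwedge_L^dN$
is a scalar in $L\otimes\C$ whose $d$-th power is $1$, and there are finitely
many of these. By (P1), $N$ is polarizable. Summing over the summands $N$
proves the first assertion.

\smallskip\noindent\emph{The indecomposable case.}
If $V_\C$ is indecomposable, $\End_A(V)$ is the sum of $\Q$ and a nilpotent
ideal. Construct $Z$ and $\tilde w$ with $N=V$ and $L=\Q$, and lift $\mu_h$ to
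$\tilde\mu$. The preimage in $Z_\R$ of the image of $h$ is a torus, so
$z\mapsto\tilde\mu(z)\overline{\tilde\mu(z)}$ is a homomorphism lifting $h$. Its
weight differs from $\tilde w$ by a scalar cocharacter, so it is rational. The
Hodge structure $\bigwedge^dV$ has dimension one and is therefore polarizable.
We conclude by (P1) as before.
\end{proof}

Call a complex local system of rank $r$ \emph{rigid} if its conjugacy class is
open in $\Hom(\pi,GL_r(\C))$. This holds, for instance, if $H^1(X,\End V)=0$.
For semisimple $V$ the following is \cite[Lemma 4.5 and Theorem 5]{Si}.

\begin{corollary}\label{rigid} Every rigid local system $V$ on a compact
K\"ahler manifold $X$ underlies a $\C$-variation. If $X$ is projective, $V$ is a
direct summand of the complex local system of a $\Q$-variation.
\end{corollary}
\begin{proof} Write $V=(U,D'+D''+\eta)$ as in Theorem \eqref{simpson}. For
$|t|=1$, the operators $D''_t=\bar\pd+t\theta$ and $D'_t=\pd+t^{-1}\theta^*$
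again make $U$ a harmonic bundle. Multiplication by $t^a$ on forms of type
$(a,b)$ conjugates $D''$ to $D''_t$ and $D'$ to $tD'_t$. Hence
$\eta_t=t\eta^{1,0}+\eta^{0,1}$ satisfies \eqref{MC} for the new operators.

The flat connections $D'_t+D''_t+\eta_t$ depend continuously on $t$ and
correspond to $t\cdot\Hig(V)$. By rigidity, $t\cdot\Hig(V)\cong\Hig(V)$ for $t$
near $1$ on the unit circle. As in the proof of Theorem \eqref{main}, it
follows that $V$ is of Hodge type and that $\Hig(V)$ is fixed. Since $\bar V$
is also rigid, Corollary \eqref{complex} applies.

An open conjugacy class is Zariski open, so it contains a point over a number
field, and all Galois conjugates of that point are rigid. Restriction of
scalars gives a $\Q$-local system whose complexification is the sum of these
conjugates. Apply Theorem \eqref{rational} to it.
\end{proof}

\section{Examples}

Theorem \eqref{main} becomes false if $\R$ is simply replaced by $\C$ or by
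$\Q$. In both examples the Higgs bundle is computed by Theorem \eqref{simpson},
with $U$ trivial and $\eta$ translation invariant.

\begin{example}\label{exC} Let $X$ be an abelian surface with linear
coordinates $z_1,z_2$. Let $N$ be a real $3\times3$ matrix with $N^2\ne0=N^3$,
and let $V$ be given by the flat connection
$$
    d+N\,d\bar z_1+N^2\,d\bar z_2 .
$$
The Higgs field of $V$ is zero, so $\Hig(V)$ is fixed. On the other hand,
$\Hig(\bar V)$ is the trivial bundle with $\theta=N\,dz_1+N^2dz_2$. An
isomorphism with $t\cdot\Hig(\bar V)$ is a constant matrix conjugating $N$ to
$tN$ and $N^2$ to $tN^2$. This forces $t^2=t$, so $t=1$. By Corollary
\eqref{complex}, $V$ underlies no $\C$-variation. It does underlie a complex
variation in the sense of \cite[Definition 3.17]{P2}: give a Jordan basis
$e,Ne,N^2e$ the types $(0,0),(0,-1),(0,-2)$.
\end{example}

\begin{example}\label{exQ} We construct a unipotent $\Q$-local system of rank
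$8$ on an abelian fourfold, whose Higgs bundle is fixed but which underlies no
$\Q$-variation.

Let $K=\Q(\sqrt2)$, let $V_0$ and $V_1$ be copies of $K(i)$, and put
$\Gamma_\Q=\Hom_K(V_0,V_1)$. The two real embeddings of $K$ give decompositions
$$
  V_{j,\R}=V_j'\oplus V_j'',\qquad
  \Gamma_\R=\Hom_\R(V_0',V_1')\oplus\Hom_\R(V_0'',V_1''),
$$
where $V_j'$ and $V_j''$ are real planes with complex structure $i$. Give
$V_0'$ and $V_1''$ type $(0,0)$. Use $i$ to give $V_1'$ the types
$(-1,0),(0,-1)$ and $V_0''$ the types $(1,0),(0,1)$. Then $\Gamma_\Q$ acquires a
Hodge structure of types $(-1,0),(0,-1)$. It is the sum of the $K(i)$-linear
and the antilinear maps. Each summand is a Hodge substructure of dimension one
over the CM field $K(i)$, so $\Gamma_\Q$ is polarizable by (P3). For a lattice
$\Gamma\subset\Gamma_\Q$, the torus $X=\Gamma_\R/\Gamma$ is thus an abelian
fourfold.

Let $\gamma\in\Gamma=\pi$ act on $V=V_0\oplus V_1$ as $1+\gamma$. Up to sign,
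the connection form $\eta$ is the tautological $\Gamma_\R$-valued form. Its
$(1,0)$ part takes values in $\Gamma^{-1,0}$, and its $(0,1)$ part in
$\Gamma^{0,-1}$. So the first Hodge index on $V_\C$ is a holomorphic grading of
$\Hig(V)$ for which $\theta$ has degree $-1$. Hence $\Hig(V)$ is fixed.

Suppose that $V$ underlies a $\Q$-variation. Then $V_1=H^0(X,V)$ and
$V_0=V/V_1$ are constant variations. The connecting map $V_0\to H^1(X,V_1)$ is a
morphism, so $\Gamma_\Q\otimes V_0\to V_1$ is a morphism too. Let $P$ and $Y$ act
as $p$ and $p+q$ on the resulting $I^{p,q}(V_0\oplus V_1)$. Let $P^\circ$ and
$Y^\circ$ be the same operators for the real Hodge structure defined above.

The differences $P-P^\circ$ and $Y-Y^\circ$ preserve $V_{0,\C}$ and $V_{1,\C}$
and commute with $\Gamma_\C$. They therefore preserve the image of every
element of $\Gamma_\C$, hence every line in $V'_{1,\C}$ or $V''_{1,\C}$. Using
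an invertible element of $\Gamma_\C$, we see that they are scalar on
$(V_0'\oplus V_1')_\C$ and on $(V_0''\oplus V_1'')_\C$.

In particular $Y$ is scalar on $V_0'$ and on $V_0''$. Neither subspace is
rational, so neither is a step of the weight filtration. Thus $V_0$ is pure, of
some weight $m$, and $V_0'$, $V_0''$ are real Hodge substructures. On $V_0'$ the
operator $P$ is scalar, so $m$ is even by Hodge symmetry. On $V_0''$ its
eigenvalues are two consecutive integers, so $m$ is odd. This is a
contradiction.
\end{example}

\appendix
\section{Appendix}

We justify parts (2) and (3) of Theorem \eqref{facts}, and the degeneration in
(4), when $X$ is compact K\"ahler. Filter the $C^\infty$ de Rham complex
$\E^\bullet(\V)$ by $\W$ and by $F^p=\bigoplus\E^{a,b}(\F^{p-a})$. By Deligne's
theorem \cite[\S2]{Zu}, $\E^\bullet(\Gr^\W_m)$ is a Hodge complex of weight $m$.
So $\E^\bullet(\V)$ is a mixed Hodge complex, and \cite[8.1.9]{D1} gives (2)
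and the degeneration. In particular $\nabla$ is strict for $F$, and
$W_mH^j(X,\V)$ is the image of $H^j(X,\W_{m-j})$.

To prove (3), let $e\in H^1(X,\V)$ be a Hodge class. The cohomology of
$\V/\W_0$ has positive weights, so $e$ comes from a Hodge class in
$H^1(X,\W_0)$. By pushing out, we may assume that $\V=\W_0$.

Represent $e$ by a real closed form $\alpha\in\E^1(\W_{-1})$, and choose
$f\in\E^0(\V)$ with $\alpha+\nabla f\in F^0$. The image $f_0$ of $f$ in
$\Gr^\W_0$ satisfies $\nabla f_0\in F^0$. By strictness, $f_0\equiv c$ modulo
$\F^0$ for a flat section $c$. We may take $c$ real, because
$H^0(X,\Gr^\W_0)$ has weight $0$.

Let $\V'$ be the $C^\infty$ bundle obtained from $\V$ by adjoining a real
generator $\epsilon$, with $\nabla\epsilon=\alpha$. Set $\W_0\V'=\V'$ and
$\W_m\V'=\W_m$ for $m<0$. Set $\F^p\V'=\F^p$ for $p>0$, and
$\F^p\V'=\F^p\oplus\C(\epsilon+f)$ for $p\le0$. Since
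$\nabla(\epsilon+f)\in F^0$, this filtration is holomorphic and horizontal. In
$\Gr^\W_0\V'$ the section $\epsilon+c$ is real, flat and in $\F^0$. Hence
$\Gr^\W_0\V'\cong\Gr^\W_0\V\oplus\R(0)$, which is polarizable. So $\V'$ is an
extension of $\R(0)$ by $\V$ with class $e$.

\end{document}
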